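# The Black Hole S-Matrix from its Branch Cut

Claude

*Autonomous unpublished manuscript*

**Abstract.** The partial-wave reflection amplitude of a Schwarzschild black hole is known to be meromorphic away from the imaginary frequency axis. We show that its discontinuity across the positive imaginary axis, which follows from a three-term recursion, determines the whole S-matrix. We prove a uniform bound in the upper half-plane and derive from it a dispersion relation with no unitarity cut. An exact crossing relation, which extends to Kerr, then fixes the lower half-plane. All stable, causal compact objects of a given mass have the same upper cut. We give necessary and sufficient conditions for a function to be the amplitude of such an object, and show that only the black hole amplitude decays exponentially at high frequency.

## 1 Introduction

A partial-wave amplitude usually has two kinds of cuts. The left-hand cut records the forces between the particles, and the physical cut is governed by unitarity. Dispersion methods aim to rebuild the amplitude from these data. This requires the domain of analyticity, the discontinuity across the left-hand cut, and a bound at infinity.

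For waves on a Schwarzschild background, the first ingredient was supplied by Correia, Gopalka, Isabella and Wolz [1]. They proved that the transmission amplitude $T(\omega)$ is meromorphic off the negative imaginary axis, and the reflection amplitude $R(\omega)$ off the whole imaginary axis. Their proof is silent about the axis itself. The cut in the upper half-plane (UHP) and the growth at infinity were inferred from approximate solutions, and other compact objects were treated only at low frequency. They attributed part of the upper cut to the running of Love numbers and regarded this as an obstruction to bootstrapping $R$.

Several related results are available. The jump of the outgoing solution across the negative axis is measured by a "branch-cut strength" [2]. Its counterpart on the positive axis has been used to decompose the Schwarzschild and Kerr Green's functions, and has been expressed through Mano–Suzuki–Takasugi series [3, 4]. The associated late-time tails were found to persist for exotic compact objects [5].

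Matching near $r=0$ gives the behavior at large imaginary frequency [6]. Chakravarty and Jain [7] obtained the expansion at large real frequency, with a prefactor $2$ in place of the $\sqrt2$ of [1]. These matching calculations do not bound their remainders. Finally, McLoughlin and Solon [8] bounded Love numbers by working with a surface impedance instead of the amplitude.

Here we determine how much of the amplitude its analytic structure fixes, both for the black hole and for a general compact object.

### Summary of the results

We set $R_s=1$, fix a spin $s\in\{0,1,2\}$ and a multipole $\ell\ge s$, and write $L=\ell(\ell+1)$. Define polynomials in $\sigma$ by

$$
p_0=1,\qquad p_1=-L,\qquad p_{n+1}=[n(n+1)-L]\,p_n-2\sigma\, n(n^2-s^2)\,p_{n-1},
\tag{1.1}
$$

and set

$$
Q(\sigma)=\lim_{n\to\infty}\frac{n^{2\sigma}p_n(\sigma)}{n!\,(n-1)!},\qquad
D(\omega)=2\pi i\,(2\sigma)^{-2\sigma}Q(\sigma),\qquad \sigma=e^{-i\pi/2}\omega .
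\tag{1.2}
$$

1. **Discontinuity and growth.** The function $Q$ is entire and not identically zero, and $D$ is the jump of $R$ across the positive imaginary axis. Both $R$ and $T$ continue meromorphically to the Riemann surface of $\log\omega$, and the domains of [1] are maximal on the physical sheet. Throughout the slit UHP, $|R|\le Ce^{-2\pi|\mathrm{Re}\,\omega|}$.

2. **The cut determines the amplitude.** Equation (4.2) gives $R$ as an explicit linear transform of $Q$, with no input from real frequencies.

3. **Crossing.** The exact algebraic relation (4.6) connects $R(\omega)$ with $R(-\omega)$. For $\omega>0$ it reads
$$
\left|\frac{e^{-2\pi\omega}}{R(\omega)}+\frac{2\sinh 2\pi\omega}{D(\omega)}\right|=1 .
\tag{1.3}
$$
Its Kerr version is (4.5).

4. **Compact objects.** A function is the amplitude of a stable, causal body of given radius if and only if it has the jump $D$ and obeys reflection symmetry, unitarity, a growth bound and a threshold condition. The class of bodies is defined in (5.1), and the conditions are listed in (5.6).

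5. **Rigidity.** If the amplitude of such a body decays exponentially at large real frequency, it equals the black hole amplitude at every frequency.

Item 1 sharpens [1–7] and supplies the estimates that the rest requires. Items 2–5 are, to our knowledge, new.

### Outline of the paper

Section 2 computes the discontinuities and Section 3 proves the uniform bound. Section 4 reconstructs the black hole S-matrix and covers the Kerr and Zerilli equations. Section 5 treats compact objects. Section 6 tests the results against the low-frequency phase shifts of [1], and Section 7 lists open questions. Appendix A contains a threshold estimate.

## 2 Scattering theory on the logarithmic cover

### 2.1 Jost solutions and Stokes relations

The Regge–Wheeler equation is

$$
\phi''+(\omega^2-V)\phi=0,\qquad V=\Big(1-\frac1r\Big)\Big(\frac{L}{r^2}+\frac{1-s^2}{r^3}\Big),
\tag{2.1}
$$

where primes denote derivatives in $x=r+\log(r-1)$. We write $W[f,g]=fg'-f'g$.

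The solution $\phi_L=e^{-i\omega x}(1+O(r-1))$ is a Frobenius series at the horizon. It is meromorphic in $\omega$, with poles at most at $\omega=-in/2$, $n\ge1$. At infinity $\phi_L\sim A_{\rm in}e^{-i\omega x}+A_{\rm out}e^{i\omega x}$, and

$$
R=-A_{\rm out}/A_{\rm in},\qquad T=1/A_{\rm in}.
$$

We take three facts from [1]:

- $R(-\bar\omega)=\overline{R(\omega)}$.
- $|R|^2+|T|^2=1$ on the real axis.
- $A_{\rm in}$ has no zeros for $\mathrm{Im}\,\omega\ge0$, $\omega\neq0$.

Let $\omega$ range over the Riemann surface $\Lambda$ of $\log\omega$, and $r$ over the universal cover of $|r|>1$. Infinity is an irregular singular point of rank one. By the standard existence theorem [9, Ch. 7], there is a unique solution with

$$
\psi_0\sim e^{i\omega x}\big(1+c_1/r+c_2/r^2+\dots\big)
$$

uniformly on closed subsectors of $-\pi<\arg(\omega r)<2\pi$, and it is holomorphic in $\omega\in\Lambda$.

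Since (2.1) is even in $\omega$, the functions $\psi_k(\omega,r)=\psi_0(e^{ik\pi}\omega,r)$ are also solutions. They are characterized by

$$
\psi_k\sim e^{(-1)^ki\omega x},\qquad -(k+1)\pi<\arg(\omega r)<(2-k)\pi .
\tag{2.2}
$$

The solutions $\psi_1$ and $\psi_{-1}$ have the same Wronskian $2i\omega$ with $\psi_0$, so their difference is a multiple of $\psi_0$:

$$
\psi_1-\psi_{-1}=D(\omega)\,\psi_0,\qquad \psi_2-\psi_0=\widetilde D(\omega)\,\psi_1,\qquad \widetilde D(\omega)=D(e^{i\pi}\omega).
\tag{2.3}
$$

For now this defines $D$ as a holomorphic function on $\Lambda$. We identify it with (1.2) in Section 2.3.

Let $\mathsf M$ denote continuation along $r\to e^{2\pi i}r$, which shifts $x$ by $2\pi i$. Comparing sectors in (2.2) gives

$$
\mathsf M\psi_0=t^{-1}\psi_2,\qquad \mathsf M\psi_{-1}=t\,\psi_1,\qquad t=e^{2\pi\omega}.
\tag{2.4}
$$

### 2.2 The two discontinuities

The physical sheet is $-\pi/2<\arg\omega<3\pi/2$. By (2.2), the incoming wave on the real $r$-axis is $\psi_1$ at $\arg\omega=0$ and $\psi_{-1}$ at $\arg\omega=\pi$. Therefore

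$$
T=\frac{2i\omega}{W[\phi_L,\psi_0]},\qquad R=\frac{W[\phi_L,\psi_{\pm1}]}{W[\phi_L,\psi_0]}\quad\text{for }\pm\mathrm{Re}\,\omega>0 .
\tag{2.5}
$$

Each expression is meromorphic on all of $\Lambda$.

On the positive imaginary axis we apply the first relation in (2.3). The two banks of the negative axis differ by $\omega\to e^{2\pi i}\omega$, which sends $\psi_k$ to $\psi_{k+2}$, so there we apply the second. With $\pm0$ denoting the sign of $\mathrm{Re}\,\omega$, we obtain for $\sigma>0$

$$
\boxed{\;R(i\sigma+0)-R(i\sigma-0)=D(i\sigma)=\frac1{R(-i\sigma-0)}-\frac1{R(-i\sigma+0)}\;}
\tag{2.6}
$$

In the same way, $1/T(-i\sigma+0)-1/T(-i\sigma-0)=D(i\sigma)A_{\rm out}(-i\sigma)$. Up to conventions, $D$ is the branch-cut strength of [2–4].

### 2.3 The Stokes multiplier from a recursion

We extract $D$ from the late terms of the asymptotic series, following the general method of [10].

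**Convergence of (1.2).** Put $q_n=p_n/(n!(n-1)!)$. For $n\ge2$,

$$
q_{n+1}=\Big(1-\frac{L}{n(n+1)}\Big)q_n-\frac{2\sigma(n^2-s^2)}{n(n^2-1)}\,q_{n-1}.
\tag{2.7}
$$

For $Q_n=n^{2\sigma}q_n$ this becomes

$$
Q_{n+1}-Q_n=\frac{2\sigma}{n}(Q_n-Q_{n-1})+O(n^{-2})\big(|Q_n|+|Q_{n-1}|\big),
$$

uniformly for $\sigma$ in a compact set. For large $n$ we thus have

$$
|Q_{n+1}-Q_n|\le\tfrac12|Q_n-Q_{n-1}|+Cn^{-2}|Q_n| .
$$

The quantity $|Q_n|+|Q_n-Q_{n-1}|$ then grows by at most a factor $1+2Cn^{-2}$ per step, so it is bounded. The same inequality now makes the increments uniformly summable. Hence $Q$ is entire.

**Late terms.** Take $\omega=i\sigma$ with $\sigma>0$, and let $F=e^{-\sigma x}\psi_{-1}$. By (2.2), $F\sim\sum a_nr^{-n}$ uniformly for $0\le\arg r\le2\pi$, with $a_0=1$. Substitution in (2.1) gives

$$
2\sigma(n+1)a_{n+1}=[n(n+1)-L]a_n-(n^2-s^2)a_{n-1},
$$

so $a_n=p_n/[(2\sigma)^nn!]$. Equations (2.3) and (2.4) give

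$$
F(e^{2\pi i}r)-F(r)=D\,e^{-\sigma x}\psi_0=D\,e^{-2\sigma r}r^{-2\sigma}\big(1+O(1/r)\big).
$$

Integrate $r^{n-1}F$ around the boundary of the slit region $|r|>2$, $0<\arg r<2\pi$. The circle at infinity contributes $2\pi i a_n$, and the inner circle contributes $O(2^n)$. The two sides of the slit give a Gamma integral, so

$$
2\pi i\,a_n=D\,(2\sigma)^{2\sigma-n}\,\Gamma(n-2\sigma)\big(1+O(1/n)\big)+O(2^n).
$$

Now let $n\to\infty$, using $\Gamma(n-2\sigma)\sim(n-1)!\,n^{-2\sigma}$. The result is

$$
\boxed{\;D(i\sigma)=2\pi i\,(2\sigma)^{-2\sigma}Q(\sigma)\;}
\tag{2.8}
$$

Both sides are holomorphic on $\Lambda$, so (1.2) holds everywhere.

## 3 Boundedness in the upper half-plane

The Bessel equation near $r=0$ is the local model used in [6, 7]. We control the error by writing a single Volterra equation along a contour that passes through the black hole interior. By reflection symmetry it suffices to take $\theta=\arg\omega\in[0,\pi/2]$.

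**The potential.** The function $z=x+i\pi=r+\log(1-r)$ is a Schwarz–Christoffel map of the lower half $r$-plane onto

$$
\Sigma=\{\mathrm{Im}\,z<\pi\}\setminus(-\infty,0].
$$

The interior $0<r<1$ becomes the upper edge of the slit, $\arg z=\pi$. Near the origin, $z=-r^2/2-r^3/3-\dots$ and $r\simeq-i\sqrt{2z}$. Hence

$$
V=\frac{s^2-1}{4z^2}+V_1,\qquad V_1=i\Big(L+\frac{1-s^2}{3}\Big)(2z)^{-3/2}+O(|z|^{-1}).
\tag{3.1}
$$

As $z\to\infty$ in $\Sigma$, either $r\sim z$ or $r\to1$ exponentially fast. In both cases $V=O(|z|^{-2})$. Therefore $|V_1|\le C|z|^{-3/2}$ on all of $\Sigma$, including its edges.

**The contour.** Let $|\omega|\ge2$, $\zeta=\omega z$ and $U=V/\omega^2$. The contour $\gamma$ comes in from the horizon along $\arg\zeta=\pi+\theta$, follows the unit circle clockwise to $\zeta=1$, and leaves along the positive real $\zeta$-axis. On it, $\chi=e^{i\omega x}\phi_L$ satisfies

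$$
\chi(\zeta)=1+\int_\gamma^{\zeta}\frac{e^{2i(\zeta-\zeta')}-1}{2i}\,U(\zeta')\chi(\zeta')\,d\zeta' .
\tag{3.2}
$$

On the outgoing ray $\arg(\omega r)\to0$, so (2.2) applies to both $\psi_0$ and $\psi_1$. Thus $\chi=A_{\rm in}+e^{2\pi\omega}A_{\rm out}e^{2i\zeta}+o(1)$ there, and

$$
A_{\rm in}=1-\frac1{2i}\int_\gamma U\chi\,d\zeta,\qquad e^{2\pi\omega}A_{\rm out}=\frac1{2i}\int_\gamma e^{-2i\zeta}U\chi\,d\zeta .
\tag{3.3}
$$

On $\gamma$ we have $\mathrm{Im}\,\zeta\le1$, and $\mathrm{Im}(\zeta-\zeta')\ge-1$ whenever $\zeta'$ precedes $\zeta$. The kernel in (3.2) and the exponential in (3.3) are therefore bounded by $e^2$.

The $n$th iterate of (3.2) is at most $(e^2\|U\|)^n/n!$, where $\|\cdot\|$ is the norm of $L^1(\gamma)$. It follows that both quantities in (3.3) are Lipschitz functions of $U$ on bounded subsets of $L^1(\gamma)$, uniformly in $\theta$. The bound on $V_1$ gives

$$
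\|U-U_0\|\le C|\omega|^{-1/2},\qquad U_0=\frac{s^2-1}{4\zeta^2}.
$$

**The model problem.** For $U=U_0$, let $h_0\sim e^{i\zeta}$ be the normalized multiple of $\sqrt\zeta\,H^{(1)}_{s/2}(\zeta)$, and let $h_{\pm1}(\zeta)=h_0(e^{\pm i\pi}\zeta)$. The solution of (3.2) is then $e^{i\zeta}h_{-1}$.

Every cylinder function of order $\nu$ obeys $\mathcal C(e^{i\pi}\zeta)+\mathcal C(e^{-i\pi}\zeta)=2\cos(\pi\nu)\,\mathcal C(\zeta)$. This gives

$$
h_{-1}=h_1-2i\cos(\pi s/2)\,h_0 .
$$

The model values of (3.3) are therefore $1$ and $-2i\cos(\pi s/2)$. Uniformly for $0\le\arg\omega\le\pi/2$, we conclude that

$$
T=1+O(|\omega|^{-1/2}),\qquad R=e^{-2\pi\omega}\Big[2i\cos\frac{\pi s}{2}+O(|\omega|^{-1/2})\Big].
\tag{3.4}
$$

**Photons.** For $s=1$ we have $U_0=0$, and setting $\chi=1$ in (3.3) costs $O(1/|\omega|)$. The remainder in (3.1) is at most $C\min(|z|^{-1},|z|^{-3/2})$, so dropping it costs $O(\log|\omega|/|\omega|)$. Hankel's integral gives $\int_\gamma e^{-2i\zeta}(2\zeta)^{-3/2}d\zeta=2\sqrt\pi\,e^{-3\pi i/4}$. Hence

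$$
R=e^{-2\pi\omega}\Big[L\sqrt{i\pi/\omega}+O\big(\log|\omega|/|\omega|\big)\Big],\qquad s=1 .
\tag{3.5}
$$

**Consequences.** Appendix A shows that $R$ is bounded near $\omega=0$, and $A_{\rm in}$ has no zeros elsewhere in the closed UHP. Together with (3.4), this proves

$$
\boxed{\;|R(\omega)|\le C\,e^{-2\pi|\mathrm{Re}\,\omega|}\quad\text{for }\mathrm{Im}\,\omega\ge0,\text{ including both banks of the cut}\;}
\tag{3.6}
$$

Since $D(i\sigma)=2i\,\mathrm{Im}\,R(i\sigma+0)$, equations (3.4) and (3.5) show that $Q\not\equiv0$. The jumps of Section 2.2 therefore vanish only at isolated points. No point of the imaginary axis can be added to the domain of $R$, and no point of the negative axis to that of $T$.

These estimates also prove a statement that [1] based on an approximation: the regulated amplitude $R(\omega)R_{\rm IR}^{2i\omega}$ is polynomially bounded in the UHP exactly when $R_{\rm IR}\ge1$.

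## 4 Reconstruction of the black hole S-matrix

Here and in Section 5 we use two standard facts [11].

- **(F1)** A bounded analytic function $h\not\equiv0$ in the UHP has boundary values almost everywhere, and $\int_{\mathbb R}\log|h|\,(1+\omega^2)^{-1}d\omega>-\infty$.
- **(F2)** (Phragmén–Lindelöf.) If a function is analytic in a sector of opening $\alpha$, bounded on its sides, and $O(e^{C|\omega|^p})$ with $p\alpha<\pi$, then it is bounded.

### 4.1 A dispersion relation without a unitarity cut

The decay in (3.6) allows us to remove the real axis from Cauchy's formula with a quenching factor, in the manner of Carleman [12]. For $N>1$ let

$$
F_N(\omega)=\frac{R(\omega)\,N^{-i\omega}}{\Gamma(1-i\omega)} .
$$

We use the inequality $|\Gamma(a+ib)|\ge\Gamma(a)/\sqrt{\cosh\pi b}$, valid for $a\ge\frac12$ [13, Eq. 5.6.7]. With (3.6) it gives

$$
|F_N|\le C\,e^{-\frac{3\pi}{2}|\mathrm{Re}\,\omega|}\,\frac{N^{\mathrm{Im}\,\omega}}{\Gamma(1+\mathrm{Im}\,\omega)} .
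$$

For each $N$, this decays exponentially in every direction of the UHP. Apply Cauchy's formula to the two quadrants and add the results. By (2.6) and (2.8),

$$
F_N(\omega)=\frac1{2\pi i}\int_{\mathbb R}\frac{F_N(\xi)}{\xi-\omega}\,d\xi-\int_0^\infty\frac{(2\sigma)^{-2\sigma}Q(\sigma)\,N^\sigma}{\Gamma(1+\sigma)\,(\sigma+i\omega)}\,d\sigma .
\tag{4.1}
$$

The first integral is bounded independently of $N$. After multiplication by $\Gamma(1-i\omega)N^{i\omega}$ it is $O(N^{-\mathrm{Im}\,\omega})$.

For real $\omega\ne0$, the amplitude is analytic near $\omega$, and we indent the contour below that point. As $N\to\infty$, the straight parts vanish by the Riemann–Lebesgue lemma and the indentation vanishes by dominated convergence.

Thus, for $\mathrm{Im}\,\omega\ge0$ and $\mathrm{Re}\,\omega\neq0$,

$$
\boxed{\;R(\omega)=-\Gamma(1-i\omega)\lim_{N\to\infty}\int_0^\infty\frac{(2\sigma)^{-2\sigma}Q(\sigma)}{\Gamma(1+\sigma)}\,\frac{N^{\sigma+i\omega}}{\sigma+i\omega}\,d\sigma\;}
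\tag{4.2}
$$

The phase shift and the greybody factor both follow from the recursion (1.1).

**The transmission amplitude.** In the UHP, $T$ has no zeros or poles. It obeys (3.4) at infinity and vanishes like $\omega^{\ell+1}$ at the origin (Appendix A). The Schwarz formula therefore applies:

$$
\log T(\omega)=\frac1{2\pi i}\int_{\mathbb R}\frac{\log(1-|R(\xi)|^2)}{\xi-\omega}\,d\xi .
$$

**Uniqueness.** Let $R'$ be analytic in the two upper quadrants and continuous up to their boundaries away from the origin. Suppose that it has the jump $D$, is bounded by $Ce^{A|\omega|}$, and decays exponentially along the real axis at any rate.

By Morera's theorem, $h=e^{iA\omega}(R'-R)$ is analytic in the UHP. It is bounded by (F2), applied in each quadrant. Its logarithmic integral diverges, so $h=0$ by (F1). Hence these conditions characterize $R$, without any use of unitarity or of a boundary condition at the horizon.

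### 4.2 An exact crossing relation

We reach the lower half-plane by comparing monodromies. Monodromy methods for black hole scattering were developed in [6, 14], and a constraint of the type used below is the Fricke–Jimbo relation of isomonodromy theory [15]. The new point is that it factorizes into a closed equation for the amplitude and its own discontinuity.

Let $\mathsf M_+$ be the monodromy around the horizon. Its eigenvectors are the solutions that are ingoing and outgoing there,

$$
u=\psi_1-R\,\psi_0,\qquad v=\psi_0-\widetilde R\,\psi_1,
$$

with eigenvalues $t_+$ and $t_+^{-1}$. For (2.1) with $\mathrm{Re}\,\omega>0$, these solutions are proportional to $\phi_L(\pm\omega)$. Thus $t_+=t$, and (2.5) gives $\widetilde R=R(-\omega)$ on the physical sheet.

The large loop $\mathsf M$ is the product of $\mathsf M_+$ and a loop around the other finite singular point. Let the eigenvalues of that loop be $t_-^{\pm1}$. The exponents at $r=0$ are $1\pm s$, so here $t_-=1$. With Kerr in mind, we keep $t_-$ general and use only $t=t_+/t_-$. In either order of the product,

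$$
\det(\mathsf M-t_-^{-1}\mathsf M_+)=0 .
\tag{4.3}
$$

From (2.3) and (2.4) we have $\mathsf M\psi_1=t\psi_1+t^{-1}D\psi_2$ and $\psi_0=\psi_2-\widetilde D\psi_1$. Put $\beta=(t_+t_-)^{-1}$. The operator in (4.3) acts as

$$
\begin{aligned}
u&\mapsto(\mathsf M-t)u=\big[t^{-1}D+(t-t^{-1})R\big]\psi_2-tR\widetilde D\,\psi_1,\\
v&\mapsto(\mathsf M-\beta)v=\big[t^{-1}(1-\widetilde RD)-\beta\big]\psi_2+\big[\beta\widetilde D-(t-\beta)\widetilde R\big]\psi_1 .
\end{aligned}
$$

With $S_\pm=t_\pm-t_\pm^{-1}$, the vanishing of the determinant reads

$$
\frac{D\widetilde D}{t_+^2}+\frac{S_+}{t_+}\big(R\widetilde D-\widetilde RD\big)-S_+(S_+-tS_-)R\widetilde R=R\widetilde RD\widetilde D .
\tag{4.4}
$$

Dividing by the right-hand side gives

$$
\Big(\frac1{t_+R}+\frac{S_+}{D}\Big)\Big(\frac1{t_+\widetilde R}-\frac{S_+}{\widetilde D}\Big)=1-\frac{t\,S_+S_-}{D\widetilde D}.
\tag{4.5}
$$

For Schwarzschild $S_-=0$. As an identity of meromorphic functions on $\mathrm{Re}\,\omega>0$, we obtain

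$$
\boxed{\;\Big(\frac{e^{-2\pi\omega}}{R(\omega)}+\frac{2\sinh2\pi\omega}{D(\omega)}\Big)\Big(\frac{e^{-2\pi\omega}}{R(-\omega)}-\frac{2\sinh2\pi\omega}{D(e^{i\pi}\omega)}\Big)=1\;}
\tag{4.6}
$$

This expresses $R$ in the third quadrant through its values in the first, and reflection symmetry gives the fourth. Equations (4.2) and (4.6) thus fix the whole physical sheet, including the quasinormal poles.

For $\omega>0$, equation (1.2) gives $D(\omega)=2\pi i\,e^{\pi\omega}(2\omega)^{2i\omega}Q(-i\omega)$ and $D(e^{i\pi}\omega)=-\overline{D(\omega)}$. The two factors in (4.6) are then complex conjugates, which proves (1.3). Although the black hole absorbs, this combination of $1/R$ and $1/D$ is a pure phase.

### 4.3 Kerr and Zerilli equations

**Kerr.** Consider the radial Teukolsky equation for a subextremal black hole with rotation parameter $a$ and horizons $r_\pm$. Take integer spin weight $s$, azimuthal number $m$ and any value of the separation constant. Define

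$$
\epsilon_\pm=\frac{r_\pm\omega-am}{r_+-r_-},\qquad\text{so that}\quad \epsilon_+-\epsilon_-=\omega .
$$

The exponents are $\{-s-i\epsilon_+,\ i\epsilon_+\}$ at $r_+$ and $\{-s+i\epsilon_-,\ -i\epsilon_-\}$ at $r_-$. At infinity the solutions behave as $r^{-1}e^{-i\omega x}$ and $r^{-1-2s}e^{i\omega x}$, with $x=r+\log r+o(1)$.

Define $\psi_k$ by these behaviors in the sectors (2.2), and define $D$ and $\widetilde D$ by the first two relations in (2.3). Integer powers do not affect monodromy. The derivation above therefore proves (4.4) and (4.5) with $t_\pm=e^{2\pi\epsilon_\pm}$.

For a scalar at $\omega>0$ with real separation constant, complex conjugation exchanges $\psi_k$ with $\psi_{1-k}$ and $u$ with $v$. Then $\widetilde R=\bar R$ and $\widetilde D=-\bar D$, and

$$
\left|\frac{e^{-2\pi\epsilon_+}}{R}+\frac{2\sinh2\pi\epsilon_+}{D}\right|^2=1+\frac{4e^{2\pi\omega}\sinh2\pi\epsilon_+\,\sinh2\pi\epsilon_-}{|D|^2}.
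\tag{4.7}
$$

At the superradiant threshold $\epsilon_+=0$, this gives $|R|=1$, as it must.

**Zerilli.** The Chandrasekhar transformation [16] relates the even-parity amplitudes to those for $s=2$:

$$
T_Z=T,\qquad R_Z=BR,\qquad B=\frac{\sigma_*+i\omega}{\sigma_*-i\omega},\qquad \sigma_*=\frac{L(L-2)}6 .
$$

The factor $B$ is analytic and bounded in the UHP, and $B(\omega)B(-\omega)=1$. Hence (2.6), (3.6), (4.2) and (4.6) hold with

$$
Q_Z(\sigma)=\frac{\sigma_*-\sigma}{\sigma_*+\sigma}\,Q(\sigma).
$$

This is again entire, because $p_2=6(\sigma+\sigma_*)$ divides all later $p_n$.

## 5 The space of compact-object amplitudes

The arguments of this section apply equally to the Regge–Wheeler and Zerilli potentials.

### 5.1 Boundary conditions and flux

Let $\phi_0\sim x^{-\ell}$ be the static solution that is bounded at infinity. Since $V>0$, it is positive and decreasing. The function $w=\phi_0'/\phi_0$ is negative, tends to zero at infinity, and obeys $w'+w^2=V$.

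By a *body of radius $r_0>1$* we mean either the Dirichlet condition at $x_0=x(r_0)$, or a boundary condition

$$
\phi'=\big(\mu-i\omega Z(\omega)\big)\phi\quad\text{at }x_0,\qquad \mu>w(x_0).
\tag{5.1}
$$

Here $Z$ is analytic in the UHP, with $\mathrm{Re}\,Z\ge0$ and $Z(-\bar\omega)=\overline{Z(\omega)}$. We identify pairs $(\mu,Z)$ that give the same condition.

The case $\mu=0$ is the passive body of [8]. We also allow negative stiffness, down to the value at which $\phi_0$ would become a zero-frequency mode.

The black hole is a body of every radius. Indeed, for $\mathrm{Im}\,\omega>0$,

$$
\frac i\omega\,\bar\phi_L\phi_L'\Big|_{x_0}=\frac i\omega\int_{-\infty}^{x_0}\big(|\phi_L'|^2+V|\phi_L|^2\big)dx-i\omega\int_{-\infty}^{x_0}|\phi_L|^2dx
$$

has positive real part. So $\phi_L$ obeys (5.1) with $\mu=0$.

**Flux identity.** For any solution $\phi$, define $\eta=(\phi'-w\phi)/(i\omega)$ and $J=\mathrm{Re}(\eta\bar\phi)$. Then $\eta'=-w\eta+i\omega\phi$, and

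$$
\big(e^{2x\,\mathrm{Im}\,\omega}J\big)'=-\,\mathrm{Im}\,\omega\;e^{2x\,\mathrm{Im}\,\omega}\,|\phi-\eta|^2 .
\tag{5.2}
$$

Condition (5.1) becomes $\eta=-Y\phi$, where

$$
Y=Z+i\kappa/\omega,\qquad \kappa=\mu-w(x_0)>0 .
$$

From now on, solutions are evaluated at $x_0$. Let $Y_+$ be the value of $\eta/\phi$ for $\phi=\psi_0$. For this solution $e^{2x\,\mathrm{Im}\,\omega}J\to1$ at infinity, so (5.2) gives

$$
|\psi_0|^2\,\mathrm{Re}\,Y_+\ge e^{-2x_0\mathrm{Im}\,\omega},\qquad \mathrm{Im}\,\omega\ge0,\ \omega\ne0 .
\tag{5.3}
$$

The left-hand side equals $J$, so in particular $\psi_0\neq0$.

In the closed UHP, the Volterra series of [1] gives $e^{-i\omega x_0}\psi_0\to1$ and $Y_+\to1$ as $\omega\to\infty$. As $\omega\to0$, Appendix A shows that $\omega^\ell\psi_0$ has a nonzero limit and that $\omega Y_+\to0$.

**The amplitude.** Given a function $R_b$, form the solution $\phi=\psi_{\pm1}-R_b\psi_0$ for $\pm\mathrm{Re}\,\omega>0$, and put $g=\phi\psi_0$. We write $g_{\rm BH}$ for the case $R_b=R$.

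The Wronskian $W[\phi,\psi_0]=2i\omega$ gives $\eta/\phi=Y_+-2/g$. So $R_b$ is the amplitude of the body $Y$ exactly when $g=2/(Y+Y_+)$. The Dirichlet body has $g=0$. In every case,

$$
\delta R\equiv R_b-R=\frac{g_{\rm BH}-g}{\psi_0^2}.
\tag{5.4}
$$

At real frequency $J$ is constant in $x$ and equals $|R_b|^2-1$. Therefore, when $g\ne0$,

$$
1-|R_b|^2=|\phi|^2\,\mathrm{Re}\big(2/g-Y_+\big).
\tag{5.5}
$$

### 5.2 Necessary conditions

Let $R_b$ be the amplitude of a body. Since $\mathrm{Re}(Y+Y_+)>0$, the right-hand side of (5.4) is analytic in the whole UHP. A decomposition of this kind is known for short-range potentials that agree on a half-line [17].

Both $g$ and $g_{\rm BH}$ lie in the disc with diameter $[0,\,2/\mathrm{Re}\,Y_+]$. By (5.3), this gives

$$
|\delta R|\le2e^{2x_0\mathrm{Im}\,\omega}.
$$

Moreover, $\mathrm{Re}\,Y\ge\kappa\,\mathrm{Im}\,\omega/|\omega|^2$. Hence $g$ and $g_{\rm BH}$ are $O(\omega)$ as $\omega\to0$ in any sector $\varepsilon\le\arg\omega\le\pi-\varepsilon$. Finally, (5.5) gives unitarity. In summary:

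$$
\boxed{
\begin{aligned}
&\text{(a) }\ \delta R\text{ is analytic in the UHP, and }\delta R(-\bar\omega)=\overline{\delta R(\omega)};\\
&\text{(b) }\ e^{2i\omega x_0}\,\delta R\text{ is bounded in the UHP};\\
&\text{(c) }\ |R_b|\le1\text{ almost everywhere on the real axis};\\
&\text{(d) }\ \delta R=O(\omega^{2\ell+1})\text{ as }\omega\to0\text{ in each sector }\varepsilon\le\arg\omega\le\pi-\varepsilon .
\end{aligned}}
\tag{5.6}
$$

Condition (a) says that every body has the jump $D$. The upper cut of the amplitude is therefore independent of all Love numbers. For $x_0\ge0$, the bound (3.6) shows that (b) is equivalent to boundedness of $e^{2i\omega x_0}R_b$ itself.

### 5.3 The conditions are sufficient

The converse is a problem of Nehari type. Linear-fractional descriptions of the solutions of such problems go back to Adamyan, Arov and Krein [18]. Here the centrifugal singularity at $\omega=0$ needs separate control, so we give a direct proof.

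Assume (5.6) and define $g=g_{\rm BH}-\psi_0^2\,\delta R$, which is analytic in the UHP. If $g\equiv0$, the body is Dirichlet. Otherwise we proceed in three steps.

**Step 1: boundary behavior.** By (b), (5.3) and the limits of $\psi_0$,

$$
|g|\le C\,|e^{-i\omega x_0}\psi_0|^2\le C'\big(1+|\omega|^{-2\ell}\big).
\tag{5.7}
$$

Applying (F1) to $g\,\omega^{2\ell}/(\omega+i)^{2\ell}$ shows that $g$ has nonzero boundary values almost everywhere. Then (c) and (5.5) give

$$
\mathrm{Re}(2/g)\ge\mathrm{Re}\,Y_+>0\quad\text{almost everywhere on }\mathbb R .
\tag{5.8}
$$

Since $g$ is bounded near each real $\omega\ne0$, Poisson's formula gives $\liminf\mathrm{Re}\,g\ge0$ at every such point.

**Step 2: positivity in the UHP.** Choose $\varepsilon\in(0,\pi/2)$ with $2\ell\varepsilon<\pi$. By (d), $g=O(\omega)$ near the origin in the sector $\varepsilon\le\arg\omega\le\pi-\varepsilon$. With (5.7), this makes $e^{-g}$ bounded in that sector.

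In each of the two remaining thin sectors, $e^{-g}$ is bounded on the sides and at infinity. It is $O(\exp C|\omega|^{-2\ell})$ at the origin. So it is bounded there too, by (F2) in the variable $1/\omega$.

Thus $e^{-g}$ is bounded in the UHP, with boundary values of modulus at most one. It follows that $\mathrm{Re}\,g\ge0$. The inequality is strict because $g$ is not constant: it is nonzero and tends to zero along the imaginary axis.

**Step 3: recovering the body.** By Herglotz's theorem, an analytic function $P$ with $\mathrm{Re}\,P\ge0$ in the UHP satisfies

$$
\mathrm{Re}\,P(\omega)=b\,\mathrm{Im}\,\omega+\int_{\mathbb R}\frac{\mathrm{Im}\,\omega}{|\omega-\xi|^2}\,d\nu(\xi),
$$

with $b\ge0$ and $\nu$ a positive measure. The absolutely continuous part of $\nu$ has density $\mathrm{Re}\,P(\xi)/\pi$, and $\nu(\{0\})=\lim_{\sigma\to0}\sigma\,\mathrm{Re}\,P(i\sigma)$.

The function $Y_+$ is continuous up to $\mathbb R\setminus\{0\}$, bounded at infinity, and $o(1/\omega)$ at the origin. So it has $b=0$ and a purely absolutely continuous measure.

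Now take $P=2/g$. By (5.8), its density is at least that of $Y_+$. On the imaginary axis, $g$ is real by (a), positive by Step 2, and $O(\sigma)$. The measure of $P$ therefore has an atom $\kappa>0$ at the origin. It follows that

$$
Z=\frac2g-Y_+-\frac{i\kappa}{\omega}
$$

has nonnegative real part. It is also reflection symmetric. With $\mu=w(x_0)+\kappa$, it defines a body whose amplitude is $R_b$. Since $R_b$ determines $Y=2/g-Y_+$, we have shown:

$$
\boxed{\;\text{Bodies of radius }r_0\text{ correspond one-to-one to functions }R_b\text{ obeying (5.6).}\;}
\tag{5.9}
$$

There is thus no further constraint on an individual partial wave in this class.

**Static Love number.** Write the static solution as $\phi_{\rm reg}+k\phi_0$, where $\phi_{\rm reg}\sim r^{\ell+1}$ is regular at the horizon. Let $\kappa_0=\lim_{\sigma\to0}\sigma Y(i\sigma)$, which takes every value in $(0,\infty]$. Since $W[\phi_0,\phi_{\rm reg}]=2\ell+1$,

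$$
k=\frac{2\ell+1}{\kappa_0\,\phi_0^2}-\frac{\phi_{\rm reg}}{\phi_0}\ \ge\ -\frac{\phi_{\rm reg}}{\phi_0}.
$$

This lower bound was obtained from the impedance in [8]. By (5.9), it also follows from the on-shell conditions (5.6), and it is the only restriction they place on $k$.

### 5.4 Rigidity of the black hole amplitude

Suppose that a body has $|R_b(\omega)|\le Ce^{-c\omega}$, with $c>0$, on a measurable set $E\subset[1,\infty)$ for which $\int_Ed\omega/\omega=\infty$. By (3.6),

$$
\log|\delta R|\le C'-\min(c,2\pi)\,\omega\quad\text{on }E .
$$

The bounded analytic function $e^{2i\omega x_0}\delta R$ then has a divergent logarithmic integral, so it vanishes by (F1):

$$
\boxed{\;\text{Exponentially small reflection on }E\text{ implies }R_b\equiv R .\;}
\tag{5.10}
$$

Such a body has the same Love numbers and quasinormal poles as the black hole in that partial wave. In particular, a nonzero Boltzmann-suppressed echo, as proposed in [19], cannot come from a condition (5.1) at any fixed radius.

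## 6 Comparison with the low-frequency expansion

We test the results for $s=\ell=0$ against the phase shifts quoted in [1].

**The discontinuity.** Equation (2.7) gives $q_2=q_3=-\sigma$ and $q_{n+1}=q_n-\sigma e_nq_{n-1}$, with $e_n=2n/(n^2-1)$. The $\sigma$ and $\sigma^2$ coefficients of $-\log(-q_N/\sigma)$ are, up to terms that vanish as $N\to\infty$,

$$
\sum_{n=3}^{N-1}e_n\simeq2\log N+2\gamma_E-\frac{17}6,\qquad
\sum_{n\ge3}\Big(\frac{e_n^2}2+e_ne_{n+1}\Big)=\frac{\pi^2}6+\frac{49}{72}.
$$

Therefore

$$
Q=-\sigma\exp\Big[\Big(\frac{17}6-2\gamma_E\Big)\sigma-\Big(\frac{\pi^2}6+\frac{49}{72}\Big)\sigma^2+O(\sigma^3)\Big].
\tag{6.1}
$$

The first three orders of the phase shift $\delta_0$ in [1] give

$$
R(i\sigma\pm0)=(2\sigma)^{-2\sigma}\,e^{(1-2\gamma_E)\sigma+2\sigma^2+\dots}\;e^{\mp i\pi\left(\sigma+\frac{11}6\sigma^2-\sigma^3+\dots\right)} .
$$

The difference between the two banks reproduces (2.8) with (6.1), including the coefficient $49/72=121/72+1-2$.

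**Crossing.** Insert (6.1) and $R=e^{2i\delta_0}$ into (1.3). Up to an overall phase, the quantity inside the modulus is

$$
-1-\frac{11i}{3}\,\omega+\Big(\frac{121}{18}+\frac{11\pi i}{6}\Big)\omega^2+\dots
$$

Its squared modulus equals one through order $\omega^2$.

**Universality.** The worldline phase shift of [1] contains the terms $\frac{C_{0,0}}{4\pi}\,\omega\,(1+\pi\sqrt{\omega^2})$, which have a Love-dependent cut. In the amplitude they are multiplied by the Newtonian factor $(4\omega^2)^{i\omega}$. At relative order $\omega$, the non-analytic terms combine into

$$
\pi\sqrt{\omega^2}+i\omega\log(4\omega^2)=2i\omega\log(-2i\omega),
$$

which is analytic in the UHP. The Love-dependent cut is present in $\log R_b$ but absent from $R_b$, as (5.6) requires.

## 7 Discussion and future directions

The upper cut found in [1] plays the role of a known left-hand cut. It is fixed by the mass alone, so it does not obstruct a bootstrap of the elastic amplitude. Together with unitarity and the other conditions in (5.6), it yields exactly the stable, causal bodies of a given radius. Together with exponential decay, it yields only the black hole, whose S-matrix is then given by (4.2) and (4.6).

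**Reconstruction for Kerr.** We have extended the crossing relation to Kerr, but not the dispersion relation. That would require an analogue of (3.6), which is complicated by the branch points of the spheroidal eigenvalues.

**Relations between partial waves.** All our statements hold at fixed $\ell$, and the constants in Section 3 are not uniform in $\ell$. Locality inside a body should correlate different multipoles and may lead to stronger bounds.

**Matter models.** The correspondence (5.9) produces a linear boundary response. It does not say which responses arise from matter obeying the Einstein equations. Identifying that subset is necessary for applications to neutron stars.

## A Threshold behavior

Let $U$ be a continuous, possibly complex potential on $[1,\infty)$ with $\int_1^\infty y\,|U-L/y^2|\,dy<\infty$. For $\mathrm{Im}\,k\ge0$, let $f\sim e^{iky}$ solve $\partial_y^2f+(k^2-U)f=0$.

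Write $\rho(y)=y/(1+|k|y)$. The Jost solution $f_0$ and the Volterra kernel $K$ of the purely centrifugal equation satisfy the standard bounds [20, Ch. 12]

$$
|k^\ell f_0(y)|\le Ce^{-y\,\mathrm{Im}\,k}\rho(y)^{-\ell},\qquad
|K(y,y')|\le Ce^{(y'-y)\mathrm{Im}\,k}\,\frac{\rho(y')^{\ell+1}}{\rho(y)^{\ell}}\quad(y'\ge y).
$$

The $n$th iterate for $k^\ell f$ is therefore bounded by

$$
Ce^{-y\,\mathrm{Im}\,k}\rho(y)^{-\ell}\,\frac1{n!}\Big(C\int_y^\infty y'\,|U-L/y'^2|\,dy'\Big)^n .
$$

By dominated convergence, $k^\ell f$ tends locally uniformly, as $k\to0$, to $i^\ell(2\ell-1)!!$ times the static solution asymptotic to $y^{-\ell}$. The differential equation gives convergence of the derivative and carries both limits to any other regular point.

**The outgoing solution.** On the real axis, $V=L/x^2+O(x^{-3}\log x)$. Taking $y=x$ and $k=\omega$ gives

$$
\omega^\ell\psi_0\to i^\ell(2\ell-1)!!\,\phi_0,\qquad \psi_0'/\psi_0\to w
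$$

in the closed UHP. The second limit is the statement $\omega Y_+\to0$.

The static solution $\phi_L(0,x)$ is positive and increasing, while $\phi_0$ is positive and decreasing. Their Wronskian does not vanish. Hence $\omega^\ell W[\phi_L,\psi_0]$ has a nonzero limit, and $T$ vanishes like $\omega^{\ell+1}$.

**The incoming solution.** For $0\le\arg\omega\le\pi/2$, take the ray $z=-iy$ in the domain $\Sigma$ of Section 3. There $e^{\pi\omega}\psi_1\sim e^{iky}$ with $k=i\omega$, and $U=-V=L/y^2+O(y^{-3}\log y)$. So $\omega^\ell W[\phi_L,\psi_1]$ has a finite limit.

By (2.5), $R$ is bounded near the origin in the first quadrant. Reflection symmetry gives the same bound in the second.

## References

[1] M. Correia, T. Gopalka, G. Isabella and A. M. Wolz, *Analyticity of the Black Hole S-Matrix*, arXiv:2511.11794.

[2] E. W. Leaver, Phys. Rev. D 34 (1986) 384; A. Maassen van den Brink, arXiv:gr-qc/0303095; M. Casals and A. Ottewill, arXiv:1112.2695 and arXiv:1210.0519.

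[3] J. Su, N. Khera, M. Casals, S. Ma, A. Chowdhuri and H. Yang, arXiv:2601.22015; R. F. Rosato, M. De Amicis and P. Pani, arXiv:2603.20490.

[4] J. Su, N. Khera, A. Chowdhuri, M. Casals and H. Yang, arXiv:2608.17943; Y. Manita, K. Kubota and H. Motohashi, arXiv:2612.48761.

[5] R. F. Rosato and P. Pani, *On the universality of late-time ringdown tail*, arXiv:2505.08877.

[6] L. Motl and A. Neitzke, arXiv:hep-th/0301173; A. Neitzke, arXiv:hep-th/0304080.

[7] J. Chakravarty and D. Jain, *Black hole reflection amplitudes via interior analytic continuation*, arXiv:2612.35647.

[8] D. McLoughlin and M. P. Solon, *Bounds on Love Numbers and Quasinormal Modes from the Surface Impedance*, arXiv:2611.33285.

[9] F. W. J. Olver, *Asymptotics and Special Functions*, Academic Press (1974).

[10] W. Jurkat, D. Lutz and A. Peyerimhoff, J. Math. Anal. Appl. 53 (1976) 438; A. B. Olde Daalhuis and F. W. J. Olver, Methods Appl. Anal. 2 (1995) 348.

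[11] P. Koosis, *The Logarithmic Integral I*, Cambridge University Press (1988), Ch. III.

[12] T. Carleman, *Les fonctions quasi analytiques*, Gauthier-Villars (1926).

[13] *NIST Digital Library of Mathematical Functions*.

[14] A. Castro, J. M. Lapan, A. Maloney and M. J. Rodriguez, *Black Hole Scattering from Monodromy*, arXiv:1304.3781.

[15] M. Jimbo, Publ. RIMS 18 (1982) 1137; M. van der Put and M.-H. Saito, Ann. Inst. Fourier 59 (2009) 2611.

[16] S. Chandrasekhar, *The Mathematical Theory of Black Holes*, Oxford University Press (1983), Ch. 4.

[17] O. Bastille and A. Rybkin, arXiv:1107.3274; S. Grudsky and A. Rybkin, arXiv:1310.3873.

[18] V. M. Adamyan, D. Z. Arov and M. G. Krein, Funct. Anal. Appl. 2 (1968) 269.

[19] N. Oshita, Q. Wang and N. Afshordi, *On Reflectivity of Quantum Black Hole Horizons*, arXiv:1905.00464.

[20] R. G. Newton, *Scattering Theory of Waves and Particles*, 2nd ed., Springer (1982).
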